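\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara}\hspace{0.2em}--- }

\def\NN{{\mathbb N}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\FF{{\mathbb F}}
\def\Tree{{\mathcal T}}\def\Cont{{\mathcal C}}
\def\Rep{{\rm Rep}}\def\Hom{{\rm Hom}}\def\Ext{{\rm Ext}}\def\GL{{\rm GL}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}
\title{GIT-cones of quivers and strongly polynomial algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
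\maketitle

\begin{abstract}
We determine the connected acyclic quivers $Q$ for which the relation $\sigma\in\Sigma(Q,\beta)$ can be decided, for all $\beta$ and $\sigma$, by a bounded number of arithmetic operations, comparisons and roundings. They are the Dynkin quivers, the Euclidean quivers and the quivers with two vertices. In particular, the generic semistability problem has no strongly polynomial algorithm, which answers a question of Chindris, Collins and Kline. The same holds for Horn's problem when the spectra are given with multiplicities.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Q$ be an acyclic quiver with vertex set $Q_0$, and let $\beta\in\NN^{Q_0}$. The weights of the semi-invariant functions on the space $\Rep(Q,\beta)$ of complex representations span a polyhedral cone $\Sigma(Q,\beta)\subset\QQ^{Q_0}$. By King's criterion \cite{King}, it consists of the weights for which a general representation of dimension $\beta$ is semistable. Schofield's recursion \cite{Sch92} produces inequalities defining this cone. Derksen and Weyman proved that it is saturated and parametrized its faces \cite{DW00,DW11}, and Ressayre \cite{Res} derived their parametrization from his theory of well covering pairs. The Horn cones are special cases.

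These descriptions leave open how fast one can decide whether a given $\sigma$ lies in $\Sigma(Q,\beta)$. This is the \emph{generic semistability problem}. For the Horn cones, the hives of Knutson and Tao \cite{KT} lead to a strongly polynomial test \cite{MNS}: the number of arithmetic operations is polynomial in the number of integers in the input, whatever their size. Chindris, Collins and Kline \cite[Problem~2]{CCK} asked for a strongly polynomial algorithm for generic semistability. Vergne and Walter \cite{VW} found one for the moment cone of any acyclic quiver. They also explained why this does not settle the question: their input is a list of $\sum_s\beta(s)$ eigenvalues, whereas $(\beta,\sigma)$ consists of only $2|Q_0|$ integers. The problem is recorded as open in \cite{IOS}.

We prove that no such algorithm exists, even if rounding is counted as one operation. The obstruction is already present for the single quiver
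$$
\bullet\ \overset{3\text{ arrows}}{\longrightarrow}\ \bullet\ \longrightarrow\ \bullet .
$$
More precisely, Theorem~\ref{th:main} classifies the connected quivers for which a bounded number of operations suffices. Without rounding, they are the Dynkin quivers. With rounding, one must add exactly the Euclidean quivers and the quivers with two vertices. Corollary~\ref{cor:horn} gives the corresponding negative result for Horn's problem with multiplicities. Our results count arithmetic operations; we do not decide whether the problem can be solved in time polynomial in the bit length of the input.

The case with rounding is the substantial one, and Section~\ref{sec:trees} contains the general tool for it. The use of highly divisible inputs of very different sizes, on which rounding becomes a rational operation, is due to Mansour, Schieber and Tiwari \cite{MST1,MST2}. Integer parts of fields of series go back to Shepherdson \cite{She}, and solutions of Pell's equation serve as hard inputs in \cite{DM}. Our hard inputs lie very close to an irrational ray. An algorithm can therefore round large multiples of a quadratic irrational, and the results are not rational functions of the data. Theorem~\ref{th:degree} overcomes this by letting the coefficients of the rational functions depend continuously on the input.

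In Section~\ref{sec:quivers}, we apply this theorem to a two-parameter family of walls obtained by mutating exceptional sequences. The underlying picture for three vertices is the one in \cite{DW02}, which is analogous to that of Dr\'ezet and Le Potier \cite{DLP} for sheaves on the plane.

\section{Computation trees and Laurent series}
\label{sec:trees}

\subsection{Computation trees}

\begin{defin}
A \emph{computation tree} is a finite rooted tree whose leaves are labelled ``yes'' or ``no'' and whose other nodes are of two kinds. A node of the first kind has one child and computes one of
$$
x+y,\qquad x-y,\qquad xy,\qquad x/y,\qquad \fl{x}.
$$
A node of the second kind has three children and selects one according to the sign of $x$. Here $x$ and $y$ are inputs, rational constants or values computed at earlier nodes, and $x/0=0$ by convention. The tree is \emph{without rounding} if $\fl{x}$ is never used.
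\end{defin}

A computation tree can be run on real inputs, and more generally in any ordered field endowed with a map $x\mapsto\fl x$.

Consider a strongly polynomial algorithm in the sense of \cite[Section~1.3]{GLS}, or in the more liberal sense in which rounding and division with remainder are also elementary operations. On inputs made of a fixed number of integers, it performs a bounded number of operations. Its runs on these inputs therefore form a computation tree.

\subsection{An integer part for series}
\label{sec:series}

\para
Fix an integer $m\geq3$ and let $\theta>1$ satisfy $\theta+\theta^{-1}=m$. Then $L=\QQ(\theta)\subset\RR$ is a quadratic field. Its conjugation $c\mapsto\bar c$ sends $\theta$ to $\theta^{-1}$. We give $L$ the topology induced by the embedding $c\mapsto(c,\bar c)$ in $\RR^2$. The field operations and the conjugation are continuous.

Let $\FF$ be the field of series $f=\sum_{i\leq n}f_iu^i$, with $n\in\ZZ$ and $f_i\in L$, which converge for large real $u$. The degree of $f\neq0$ is the largest $i$ such that $f_i\neq0$, and $\deg 0=-\infty$. We order $\FF$ by the sign of the leading coefficient, which is the sign of $f(u)$ for large $u$. We write $f\sim g$ if $f$ and $g$ have the same leading term.

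\para
For $f\in\FF$, set
$$
I(f)=\sum_{i>0}\big(f_i(u^i-1)+\bar f_i(u^{-i}-1)\big)
\qquad\text{and}\qquad r(f)=f-I(f).
$$
The sum is finite and $\deg r(f)\leq0$. Hence there is a unique integer $z$ such that $z\leq r(f)<z+1$ in $\FF$. We define
$$
\fl f=I(f)+z .
$$
Computation trees can now be run in $\FF$. We say that a property holds for \emph{sufficiently divisible} $k$ if it holds for all positive multiples of some positive integer.

\begin{lemma}
\label{lem:special}
Consider the run of a computation tree on inputs in $\FF$. For sufficiently divisible $k$, substituting $u=\theta^k$ in all its values gives the run of the tree on the corresponding real inputs. In particular, the two runs end at the same leaf.
\end{lemma}

\begin{proof}
A run involves finitely many series, so the field operations and the signs are preserved when $k$ is large. Let $f\in\FF$, and let $D$ be a positive integer such that $Df_i\in\ZZ[\theta]$ for all $i>0$. Since $\theta$ is a unit of $\ZZ[\theta]$, we have $\theta^k-1\in D\ZZ[\theta]$ for sufficiently divisible $k$. Then
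$$
I(f)(\theta^k)=\sum_{i>0}{\rm Tr}_{L/\QQ}\big(f_i(\theta^{ik}-1)\big)
$$
is an integer, and so is $\fl f(\theta^k)$. As $0\leq f-\fl f<1$ in $\FF$, this integer is $\fl{f(\theta^k)}$ when $k$ is also large.
\end{proof}

\subsection{Inputs of large degree}

The next theorem implies that a computation tree cannot determine the parity of the degree of a series, whatever auxiliary series it is given.

\begin{theo}
\label{th:degree}
Let $\Tree$ be a computation tree with $a+1$ inputs, and let $g_1,\dots,g_a\in\FF$. There exist a leaf of $\Tree$ and an integer $n_0$ with the following property. For any $n\geq n_0$ and $\varepsilon>0$, there is a polynomial $N\in\QQ[u]$ of degree $n$, with leading coefficient in $(0,\varepsilon)$, such that the run of $\Tree$ on $(g_1,\dots,g_a,N)$ ends at this leaf.
\end{theo}

\begin{proof}
Let $V_n\simeq\QQ^{n+1}$ be the space of polynomials of degree at most $n$, with its Euclidean topology. A subset $U$ of $\QQ[u]$ is called open if each $U\cap V_n$ is open in $V_n$. A function on $U$ is called continuous if it is continuous on each $U\cap V_n$. To \emph{shrink} $U$ is to replace it by a nonempty open subset.

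For $U$ open and nonempty, let $\Cont(U)$ be the set of maps $h:U\to\FF$, $N\mapsto h_N$, such that $\deg h_N$ is bounded above on $U$ and each coefficient of $h_N$ is a continuous function $U\to L$. It is a ring containing the constant maps. Call $h$ \emph{steady} if it is identically zero, or if it is nowhere zero with constant degree and constant sign. We make three observations.

\begin{enumerate}
\item[(a)] Any $h\in\Cont(U)$ becomes steady after shrinking $U$. Indeed, take the highest coefficient which is not identically zero, and restrict to the set where it is positive or to the set where it is negative. Moreover, a nonzero steady element is invertible in $\Cont(U)$.

\item[(b)] If $\deg h_N\leq0$ on $U$, then after shrinking there is an integer $z$ such that $z\leq h_N<z+1$ on $U$. Indeed, first make the constant coefficient bounded, and then apply (a) to $h-z$ for finitely many integers $z$.

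\item[(c)] For $G\in\Cont(U)[X]$, let $G_N\in\FF[X]$ be obtained by evaluating the coefficients of $G$ at $N$. Then the map $N\mapsto r(G_N(N))$ belongs to $\Cont(U)$. Indeed, its degree is at most $0$. On each $U\cap V_n$, the series $G_N(N)$ has bounded degree and continuous coefficients, so the coefficients of $r(G_N(N))$ are continuous.
\end{enumerate}

By \emph{for large $N$} we mean: for all $N\in U$ whose leading coefficient is positive and whose degree exceeds some bound. If $H\in\Cont(U)[X]$ is monic of degree $l$, then $H_N(N)\sim N^l$ for large $N$, because the coefficients of $H$ have bounded degree. Say that an $\FF$-valued function $x$ is \emph{admissible} on $U$ if
$$
x(N)=G_N(N)/H_N(N)\quad\text{for large }N,
$$
with $G,H\in\Cont(U)[X]$ and $H$ monic. Constant functions and $x(N)=N$ are admissible, and admissibility is preserved by shrinking. Sums, differences and products of admissible functions are admissible.

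Let $x=G/H$ be admissible, and make the coefficients of $G$ steady. Either $G=0$, or $G=gG'$ with $g$ steady and nonzero and $G'$ monic. In both cases, the sign of $x(N)$ is constant for large $N$, and $1/x$ is admissible.

We claim that $\fl x$ is also admissible after shrinking. Divide $G$ by $H$, and write $G=SH+R$ with $\deg_XR<\deg_XH$. For large $N$,
$$
x(N)=S_N(N)+y(N),\qquad y(N)=R_N(N)/H_N(N),
$$
and $\deg y(N)\leq C-\deg N$ for some constant $C$. By (c) and (b), we may assume that
$$
r(S_N(N))=z+h_N,\qquad z\in\ZZ,\quad h\in\Cont(U),\quad 0\leq h_N<1 .
$$
Shrink again so that $h$ and $1-h$ are steady and $y(N)$ has constant sign for large $N$. The bound on $\deg y(N)$ shows that, for large $N$,
$$
I(x(N))=I(S_N(N)),\qquad |y(N)|<1-h_N,\qquad |y(N)|<h_N\ \text{ if }h\neq0 .
$$
Set $\kappa=1$ if $h=0$ and $y$ is negative, and $\kappa=0$ otherwise. Since $r(x(N))=z+h_N+y(N)$, we obtain
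$$
\fl{x(N)}=I(S_N(N))+z-\kappa=S_N(N)-h_N-\kappa .
$$
The polynomial $S-h-\kappa$ belongs to $\Cont(U)[X]$, so the claim follows.

Now start at the root of $\Tree$ with $U=\QQ[u]$, and descend the tree, shrinking $U$ at each node as above. All computed values are admissible, and every test has a constant outcome for large $N$. We obtain a nonempty open set $U$ and a leaf which is reached for large $N$. Choose $N_0\in U$. For every sufficiently large $n$, the polynomial $N=N_0+\eta u^n$ has the required properties once the positive rational number $\eta$ is small enough.
\end{proof}

\section{Application to the cones $\Sigma(Q,\beta)$}
\label{sec:quivers}

\subsection{Notation and known results}

\para\label{par:known}
All quivers are finite and acyclic. A connected quiver is \emph{wild} if it is neither Dynkin nor Euclidean. The Euler form satisfies
$$
\eu{\dim M}{\dim M'}=\dim\Hom(M,M')-\dim\Ext(M,M'),
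$$
and we set
$$
q(x)=\eu xx,\qquad \omega(x,y)=\eu xy-\eu yx,\qquad |x|=\sum_{s\in Q_0}|x(s)| .
$$
The Coxeter transformation $\Phi$ is defined by $\eu xy=-\eu y{\Phi x}$, and $\tau$ is the Auslander--Reiten translation. A \emph{brick} is a representation whose endomorphisms are scalar.

We view weights as linear forms on $\QQ^{Q_0}$. A representation $M$ is \emph{$\sigma$-semistable} if $\sigma(\dim M)=0$ and $\sigma(\dim M')\leq0$ for all $M'\subset M$. This is an open condition, and $\Sigma(Q,\beta)$ is the convex cone of the $\sigma$ for which it holds somewhere on $\Rep(Q,\beta)$ \cite{King}. We use the following facts.

\begin{enumerate}
\item[(A)] $\Sigma(Q,k\beta)=\Sigma(Q,\beta)$ for every positive integer $k$ (\cite{DW00}, see also \cite[Lemma~8]{Res}). Thus $\Sigma(Q,\beta)$ makes sense for rational $\beta\geq0$. Taking direct sums, one sees that for fixed $\sigma$ the vectors $\beta$ such that $\sigma\in\Sigma(Q,\beta)$ form a convex cone. By the Jordan--H\"older theorem, this cone is spanned by the dimension vectors of the $\sigma$-stable representations.

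\item[(B)] If there is a brick of dimension $\beta$, then $\omega(\beta,\cdot)\in\Sigma(Q,\beta)$ \cite[Theorem~6.1]{Sch92}.

\item[(C)] If $\Ext(M,M')=0$, then every representation of dimension $\dim M+\dim M'$ has a quotient of dimension $\dim M'$ \cite[Theorem~3.3]{Sch92}.

\item[(D)] Let $K_m$ be the quiver with $m\geq1$ arrows from a first vertex to a second one. A nonzero dimension vector $\beta$ of $K_m$ is that of a brick if and only if $q(\beta)=1$, or $q(\beta)<0$, or $m=2$ and $\beta=(1,1)$ \cite{Kac}.
\end{enumerate}

\begin{defin}
A computation tree \emph{solves} $Q$ if, on every input $(\beta,\sigma)\in\NN^{Q_0}\times\ZZ^{Q_0}$, it answers ``yes'' exactly when $\sigma\in\Sigma(Q,\beta)$.
\end{defin}

\para
A brick $E$ is \emph{exceptional} if $\Ext(E,E)=0$. Let $E^\perp$ be the category of the $M$ such that $\Hom(E,M)=\Ext(E,M)=0$, and define ${}^\perp E$ dually. These are exact abelian subcategories closed under extensions. Each is equivalent to the category of representations of an acyclic quiver with $|Q_0|-1$ vertices. Their Grothendieck groups are identified with the kernels in $\ZZ^{Q_0}$ of $\eu{\dim E}{\cdot}$ and $\eu{\cdot}{\dim E}$ respectively \cite{GL,Sch91}.

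\begin{enumerate}
\item[(E)] If $Q$ is connected and wild with at least three vertices, there is an exceptional $E$ such that the quiver of $E^\perp$ is connected and wild. Indeed, quasi-simple regular exceptional representations exist by \cite{Rin}, and they have this property by \cite{Str}; see also \cite{Ker}. Likewise, if $Q$ is Euclidean with at least three vertices, there is an exceptional $E$ such that the quiver of $E^\perp$ is Euclidean \cite{GL}.
\end{enumerate}

\begin{lemma}
\label{lem:connected}
If $Q$ is connected with at least two vertices and $E$ is exceptional, then $\omega(\dim E,\cdot)\neq0$.
\end{lemma}

\begin{proof}
Otherwise $\Phi(\dim E)=-\dim E$. If $E$ is not projective, this contradicts $\Phi(\dim E)=\dim\tau E$. If $E$ is the projective at a vertex $s$, then $-\Phi(\dim E)$ is the dimension vector of the injective at $s$. As $Q$ is acyclic, these two representations have the same support only if $s$ is isolated.
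\end{proof}

\subsection{Reduction to a perpendicular category}

\begin{lemma}
\label{lem:perp}
Let $E$ be an exceptional representation of $Q$, and let $Q'$ be the quiver of $E^\perp$. If a computation tree solves $Q$, then one solves $Q'$. The same holds for trees without rounding.
\end{lemma}

\begin{proof}
Let $\iota:\ZZ^{Q'_0}\to\ZZ^{Q_0}$ be the natural embedding, and fix a $\ZZ$-linear left inverse $\pi$. Given an input $(\beta',\sigma')$ for $Q'$, set
$$
\beta=\iota(\beta'),\qquad \sigma_1=\sigma'\circ\pi,\qquad
\sigma=\sigma_1+(1+|\sigma_1|\,|\beta|)\,\eu{\dim E}{\cdot}.
$$
This takes a bounded number of operations and no rounding.

Let $M\in E^\perp$ have dimension $\beta$, and let $M'\subset M$. Then $\Hom(E,M')=0$. So the integer $\eu{\dim E}{\dim M'}$ is nonpositive, and it vanishes exactly when $M'\in E^\perp$. It follows that $M$ is $\sigma$-semistable if and only if it is $\sigma'$-semistable as a representation of $Q'$. The objects of $E^\perp$ form a nonempty open subset of $\Rep(Q,\beta)$. Hence $\sigma\in\Sigma(Q,\beta)$ if and only if $\sigma'\in\Sigma(Q',\beta')$.
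\end{proof}

\subsection{Quivers with three vertices}

\para\label{par:triple}
In this subsection, $Q$ has three vertices. A sequence $(E_1,E_2,E_3)$ of exceptional representations is \emph{exceptional} if $E_i\in E_j^\perp$ for $i<j$. A \emph{signed triple} is a triple of vectors $(\pm\dim E_1,\pm\dim E_2,\pm\dim E_3)$ coming from such a sequence. By \cite{CB}, a signed triple is a basis of $\ZZ^3$, and one gets another signed triple on replacing two consecutive terms $(x,y)$ by $(y,\eu xy y-x)$.

Fix a signed triple $(p_0,p_1,e)$, and set
$$
d=\eu{p_0}{p_1},\qquad p_{j+1}=dp_j-p_{j-1}\quad(j\geq1).
$$
By induction, $(p_j,p_{j+1},e)$ is a signed triple and $\eu{p_j}{p_{j+1}}=d$ for all $j$. Let $P_j$ be the exceptional representation of dimension $\pm p_j$. We also set
$$
\ell=\omega(e,\cdot),\qquad \ell_j=\ell(p_j)=-\eu{p_j}e,\qquad
\Delta(x,y)=\frac{\det(x,y,e)}{\det(p_0,p_1,e)} .
$$
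Note that $\Delta(p_j,p_{j+1})=1$. For $T\in\QQ$, consider the alternating form
$$
\omega_T=\omega+(T-d)\Delta .
$$
It satisfies $\omega_T(p_j,p_{j+1})=T$ and $\omega_T(e,\cdot)=\ell$.

Call an index $j\geq1$ \emph{good} if $p_{j-1}$ and $p_j$ belong to $\NN^3$, $|p_j|>|e|$ and $\ell_j\geq4$.

\begin{lemma}
\label{lem:line}
Let $j$ be good, let $c$ be a rational number in $[\ell_j/4,\,3\ell_j/4]$, and set $\gamma=p_j+ce$. A positive multiple of $\gamma$ is the dimension vector of a brick in ${}^\perp P_{j-1}$. Moreover, $\omega_T(\gamma,\cdot)\in\Sigma(Q,\gamma)$ for all $T\geq d$.
\end{lemma}

\begin{proof}
The vectors $p_j$ and $e$ form a basis of the Grothendieck group of ${}^\perp P_{j-1}$, whose quiver has two vertices. For $1\leq x\leq \ell_j-1$, we have
$$
q(p_j+xe)=1-x(\ell_j-x)<0 .
$$
For a quiver with two vertices, the two coordinates of a vector with $q<0$ are nonzero and have the same sign. This sign is constant on our segment. It is positive, because the sum of the coordinates of $p_j+e$ in $\ZZ^3$ is positive. The segment contains $\gamma$, so the first assertion follows from (D).

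Let $M$ be the brick so obtained. Any $M'\subset M$ satisfies $\Ext(M',P_{j-1})=0$. Hence $M$ is semistable for the weight $-\eu{\cdot}{p_{j-1}}$. This weight vanishes on $p_j$ and $e$, and takes the value $1$ on $p_{j+1}$; it is therefore $\Delta(\gamma,\cdot)$. By (B), the cone $\Sigma(Q,\gamma)$ also contains $\omega(\gamma,\cdot)$. The second assertion follows by convexity.
\end{proof}

\begin{prop}
\label{prop:wall}
Assume that $j$ and $j+1$ are good. Let $s,t>0$ and $T\geq d$ be rational, and set
$$
b=sp_j+tp_{j+1},\qquad \beta=b+\tfrac12\ell(b)\,e,\qquad \sigma=\omega_T(\beta,\cdot).
$$
Then $\beta$ has nonnegative coordinates, and the following hold.
\begin{enumerate}
\item[(i)] If $T\leq\frac14\ell_j\ell_{j+1}$, then $\sigma\in\Sigma(Q,\beta)$.
\item[(ii)] If $T\geq\ell_j\ell_{j+1}$ and $t\ell_{j+1}\geq\frac23\ell(b)$, then $\sigma\notin\Sigma(Q,\beta)$.
\end{enumerate}
\end{prop}

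\begin{proof}
We have $\ell(b)=s\ell_j+t\ell_{j+1}$, so that
$$
\beta=s(p_j+\tfrac12\ell_je)+t(p_{j+1}+\tfrac12\ell_{j+1}e).
$$
Lemma~\ref{lem:line} shows that $\beta\geq0$. The values of $\sigma$ are
$$
\sigma(p_j)=\tfrac12\ell(b)\ell_j-Tt,\qquad
\sigma(p_{j+1})=\tfrac12\ell(b)\ell_{j+1}+Ts,\qquad
\sigma(e)=-\ell(b).
$$

(i) Set $\gamma=p_j+ce$ and $\gamma'=p_{j+1}+c'e$, where
$$
c=\frac{\ell_j}2-\frac{Tt}{\ell(b)},\qquad c'=\frac{\ell_{j+1}}2+\frac{Ts}{\ell(b)} .
$$
Then $\sigma(\gamma)=\sigma(\gamma')=0$ and $\beta=s\gamma+t\gamma'$. The relation $dp_j=p_{j-1}+p_{j+1}$ gives $T\geq d>0$. Since $t\ell_{j+1}$ and $s\ell_j$ are at most $\ell(b)$, we get $c\in[\ell_j/4,\ell_j/2]$ and $c'\in[\ell_{j+1}/2,3\ell_{j+1}/4]$.

The linear forms $\ell_j\,\sigma$ and $\ell(b)\,\omega_T(\gamma,\cdot)$ vanish on $\beta$ and $\gamma$, and agree on $e$. These three vectors form a basis, so the two forms are equal. By Lemma~\ref{lem:line}, $\sigma\in\Sigma(Q,\gamma)$. In the same way $\sigma\in\Sigma(Q,\gamma')$, and (A) gives $\sigma\in\Sigma(Q,\beta)$.

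(ii) Write $\beta=t\gamma''+sp_j$, with $\gamma''=p_{j+1}+c''e$ and $c''=\ell(b)/(2t)$. The hypothesis gives $c''\in[\ell_{j+1}/2,3\ell_{j+1}/4]$. By Lemma~\ref{lem:line}, a multiple of $\gamma''$ is the dimension vector of an object of ${}^\perp P_j$. By (C), for a suitable integer $k>0$, every representation of dimension $k\beta$ has a quotient of dimension $ksp_j$. But
$$
\sigma(p_j)\leq(\tfrac12-\tfrac23)\,\ell(b)\ell_j<0 .
$$
So no representation of dimension $k\beta$ is $\sigma$-semistable.
\end{proof}

\begin{remark}
In the language of \cite{Res}, the inequality $\sigma(p_j)\geq0$ comes from a dominant ordered decomposition of $k\beta$ by two rational Schur roots. The proof of the next proposition shows that a computation tree cannot locate these walls when both $d$ and $j$ are large.
\end{remark}

\para
We now let the signed triple vary.

\begin{prop}
\label{prop:three}
No computation tree solves a connected wild quiver with three vertices.
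\end{prop}

\begin{proof}
\emph{A family of signed triples.}
By (E), there is an exceptional representation $Z$ such that the quiver of $Z^\perp$ is $K_m$ with $m\geq3$. (For the quiver of the introduction, take the simple representation at the sink.) The two indecomposable projective objects of $Z^\perp$ give a signed triple $(a_0,a_1,z)$ with $z=\pm\dim Z$ and $\eu{a_0}{a_1}=m$. We use the fields $L$ and $\FF$ of Section~\ref{sec:series} for this value of $m$.

Set $a_{k+1}=ma_k-a_{k-1}$. Then $a_k=\theta^kv+\theta^{-k}\bar v$ for some $v\in L^3$, and $(a_k,a_{k+1},z)$ is a signed triple for every $k\geq0$. By Lemma~\ref{lem:connected}, $\eu{a_0}z$ and $\eu{a_1}z$ are not both zero, so $\eu vz\neq0$. Choose the sign of $z$ so that $\eu vz>0$. Consider the following elements of $\FF^3$:
$$
p_0=uv+u^{-1}\bar v,\qquad p_1=z,\qquad e=\eu az z-a,
$$
where $a=\theta uv+(\theta u)^{-1}\bar v$. At $u=\theta^k$, the triple $(p_0,p_1,e)$ is a signed triple. We define $d$, $p_j$, $\ell$, $\ell_j$, $\Delta$ and $\omega_T$ over $\FF$ by the formulas of Paragraph~\ref{par:triple}. The series $d$ is positive, of degree one.

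Set
$$
\rho=\frac d2\Big(1+\sqrt{1-4d^{-2}}\Big),\qquad
w_j=\frac{\rho^j-\rho^{-j}}{\rho-\rho^{-1}},\qquad
p_\infty=p_1-\rho^{-1}p_0 .
$$
The binomial series shows that $\rho\in\FF$. We have $\rho+\rho^{-1}=d$, $\rho\sim d$, $w_j\sim d^{j-1}$ for $j\geq1$, and
\begin{equation}
\label{eq:pj}
p_j=w_jp_\infty+\rho^{-j}p_0 .
\end{equation}

At $u=\theta^k$ with $k$ large, $d$ is an integer at least $3$, so $\rho$ is irrational. Hence a rational linear form which does not vanish on both $p_0$ and $p_1$ does not vanish on $p_\infty$. This applies to the sum of the coordinates and, by Lemma~\ref{lem:connected}, to $\ell$. Changing the signs of both $p_0$ and $p_1$ if necessary, we may assume that the sum of the coordinates of $p_\infty$ is positive in $\FF$. Changing the sign of $e$ if necessary, we may assume that $\nu=\ell(p_\infty)$ is positive. These changes do not affect $d$.

By \eqref{eq:pj}, for every sufficiently large $j$, the sum of the coordinates of $p_j$ exceeds $|e|$ in $\FF$, and
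\begin{equation}
\label{eq:lj}
\ell_j\sim\nu d^{j-1}
\end{equation}
has positive degree. At $u=\theta^k$, each $p_j$ is a dimension vector up to sign. So every sufficiently large $j$ is good at $u=\theta^k$, once $k$ is large in terms of $j$.

\medskip
\emph{The inputs.}
Suppose that a tree $\Tree$ solves $Q$. We build a tree $\Tree'$ whose inputs are the coordinates of $p_0$, $p_1$ and $e$, together with $\rho$ and one more input $N$. It computes
\begin{gather*}
K=\fl{N^2},\qquad b=p_1-\frac{\fl{K(\rho^{-1}-N^{-1})}}{K}\,p_0,\qquad T=\fl{\nu^2N/d},\\
\beta=b+\tfrac12\ell(b)\,e,\qquad \sigma=\omega_T(\beta,\cdot),
\end{gather*}
and then runs $\Tree$ on $(2K\beta,2K\sigma)$. When $(p_0,p_1,e)$ is a signed triple, these two vectors have integer coordinates.

Apply Theorem~\ref{th:degree} to $\Tree'$, and fix a sufficiently large $j$. We obtain two polynomials $N^+$ and $N^-$ for which $\Tree'$ ends at the same leaf, and such that
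$$
N^+\sim\eta^+d^{2j},\qquad N^-\sim\eta^-d^{2j+1},\qquad \eta^\pm\in L,\quad 0<\eta^\pm<\tfrac14 .
$$

Let $N$ be one of them. Then $b=p_\infty+yp_0$ with $N^{-1}\leq y<N^{-1}+K^{-1}$, so $y\sim N^{-1}$. Write $b=sp_j+tp_{j+1}$. From \eqref{eq:pj} and $\Delta(p_0,p_\infty)=1$, we get
$$
s=\Delta(b,p_{j+1})=yw_{j+1}-\rho^{-j-1},\qquad
t=-\Delta(b,p_j)=\rho^{-j}-yw_j .
$$
As $j$ is large, $\ell(b)=\nu+y\ell_0\sim\nu$ and $T\sim\nu^2N/d$, and we have $T>d$. Using \eqref{eq:lj}, we find the following leading behaviour.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & s & t & t\ell_{j+1}/\ell(b) & T/(\ell_j\ell_{j+1})\\ \hline
N=N^+ & d^{-j}/\eta^+ & d^{-j} & 1 & \eta^+\\
N=N^- & (1/\eta^--1)\,d^{-j-1} & d^{-j} & 1 & \eta^-d
\end{array}
$$

Finally, substitute $u=\theta^k$ with $k$ sufficiently divisible. By Lemma~\ref{lem:special}, we obtain two integral inputs $(2K\beta,2K\sigma)$ on which $\Tree$ gives the same answer. In both cases $b$, $s$, $t$ and $T$ are rational, and $s,t>0$. The first input satisfies the hypothesis of Proposition~\ref{prop:wall}(i), and the second satisfies those of Proposition~\ref{prop:wall}(ii). So $\Tree$ is wrong on one of them.
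\end{proof}

\subsection{Tame quivers and quivers with two vertices}

\begin{prop}
\label{prop:tame}
A disjoint union of Dynkin quivers is solved by a computation tree without rounding. A Euclidean quiver, or a quiver $K_m$, is solved by a computation tree.
\end{prop}

\begin{proof}
By Carath\'eodory's theorem and Cramer's rule, membership in a cone of $\QQ^{Q_0}$ with a bounded number of generators can be tested with a bounded number of operations and no rounding. By (A), it is thus enough to compute from $\sigma$ a list of bounded length which consists of dimension vectors of $\sigma$-semistable representations and contains those of all $\sigma$-stable ones. Note also that the semistable and the stable representations depend only on the signs of $\sigma$ on the roots, since it suffices to test indecomposable subrepresentations of indecomposable representations.

\medskip
\emph{Dynkin quivers.} There are finitely many roots. The tree tests the sign of $\sigma$ on each of them and reads the list from a finite table.

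\medskip
\emph{Euclidean quivers.} We use the classification of their representations \cite{DR}. Let $\delta$ be the minimal positive imaginary root. The roots fall into finitely many classes modulo $\ZZ\delta$. Regular bricks have dimension at most $\delta$. All but finitely many indecomposable preprojective or preinjective representations are sincere, that is, nonzero at every vertex.

Suppose first that $\sigma(\delta)=0$. Then finitely many tests determine the signs of $\sigma$ on all roots. For each outcome, the set of stable dimension vectors is finite. Indeed, there is no nonzero morphism between non-isomorphic stable representations, whereas a given indecomposable preprojective maps nontrivially to all but finitely many others. The dual statement holds for preinjectives. So a finite table again suffices.

Suppose now that $\sigma(\delta)\neq0$. For any fixed $\gamma$, the condition $\sigma\in\Sigma(Q,\gamma)$ is given by finitely many linear inequalities. This takes care of the regular bricks, and of any finite set of other dimension vectors. By duality, it remains to treat all but finitely many preprojectives.

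There are an integer $h>0$ and a linear form $\partial$, zero on $\delta$ and positive on preprojectives, such that
$$
\Phi^{-hk}x=x+k\,\partial(x)\,\delta\qquad(k\in\ZZ).
$$
All but finitely many indecomposable preprojectives have the form $\tau^{-hk}M$, where $k\geq0$ and $M$ belongs to a fixed finite set of preprojectives such that $\tau^{-i}M$ is sincere for all $i\geq0$.

By \cite[Theorem~1]{DW00}, a sincere representation $R$ is $\sigma$-semistable if and only if there is a representation $A$ with $\Hom(A,R)=\Ext(A,R)=0$ such that $\eu{\dim A}{\cdot}$ is a positive multiple of $\sigma$. Let $R$ be preprojective, with $R$ and $\tau^{-1}R$ sincere. Recall that $\tau$ extends to an autoequivalence of the derived category, which sends shifted projectives to injectives. A representation left orthogonal to $\tau^{-1}R$ has no projective summand, and so one left orthogonal to $R$ has no injective summand. Hence $\tau$ exchanges these two classes of representations. It follows that $\tau^{-1}R$ is $\sigma$-semistable if and only if $R$ is $\sigma\circ\Phi^{-1}$-semistable.

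Let $M$ be in our finite set, and let $\gamma=\dim M$. The orbit of $M$ is dense in $\Rep(Q,\gamma)$. Therefore $\tau^{-hk}M$ is $\sigma$-semistable if and only if
$$
\sigma+k\,\sigma(\delta)\,\partial\in\Sigma(Q,\gamma).
$$
The only possible value of $k$ is $-\sigma(\gamma)/(\sigma(\delta)\partial(\gamma))$. The tree checks, with one rounding, that this number is a nonnegative integer. It then tests the displayed condition and, if it holds, adds $\Phi^{-hk}\gamma$ to the list.

\medskip
\emph{The quiver $K_m$.} Let $\beta=(a,b)$. The condition $\sigma(\beta)=0$ is necessary, and it is sufficient if $\sigma=0$ or $ab=0$. In the remaining case, the subrepresentation of dimension $(0,b)$ forces $\sigma$ to be a positive multiple of $\omega(\beta,\cdot)=m(b,-a)$. By (A), (B) and (D), such a weight lies in $\Sigma(K_m,\beta)$ if and only if $q(\beta/g)\leq1$, where $g=\gcd(a,b)$. Since $\gcd(a^2,b^2)=g^2$, this holds exactly when $q(\beta)\leq0$, or $q(\beta)$ is positive and divides both $a^2$ and $b^2$. Two roundings decide this.
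\end{proof}

\subsection{The classification}

\para
We can now prove the main result.

\begin{theo}
\label{th:main}
Let $Q$ be a connected acyclic quiver.
\begin{enumerate}
\item[(i)] A computation tree solves $Q$ if and only if $Q$ is Dynkin, is Euclidean, or has two vertices.
\item[(ii)] A computation tree without rounding solves $Q$ if and only if $Q$ is Dynkin.
\end{enumerate}
In particular, the generic semistability problem has no strongly polynomial algorithm, even with rounding. This remains true for its restriction to any one connected wild quiver with at least three vertices.
\end{theo}

\begin{proof}
The conditions are sufficient by Proposition~\ref{prop:tame}.

Suppose that a tree solves a connected wild quiver with at least three vertices. Repeated use of (E) and Lemma~\ref{lem:perp} gives a tree which solves a connected wild quiver with exactly three vertices. This contradicts Proposition~\ref{prop:three}, and proves (i).

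Suppose that a tree without rounding solves a connected quiver which is not Dynkin. In the same way, we get a tree without rounding which solves $K_m$ for some $m\geq2$. The set $S$ of the $(a,b)\in\RR^2$ for which it accepts $\beta=(a,b)$, $\sigma=(b,-a)$ is semialgebraic. So is the set $S'$ of the $x\in\RR$ such that $\lambda(x,1)\in S$ for all large $\lambda$. Along a ray, membership in $S$ is eventually constant. Hence a positive rational number $x$ with $q(x,1)>0$ lies in $S'$ if and only if $(x,1)$ is proportional to a real root. These values of $x$ form an infinite discrete subset of $\{x:q(x,1)>0\}$. Thus $S'$ is not a finite union of points and intervals, a contradiction. This proves (ii).

The last assertion follows from (i), since for a fixed quiver the input consists of a fixed number of integers.
\end{proof}

\para
In the strongly polynomial algorithms for Horn's problem, every eigenvalue is listed as many times as it occurs. Suppose instead that a spectrum is given as a list of integer eigenvalues, each followed by its multiplicity.

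\begin{coro}
\label{cor:horn}
Consider three spectra of the same total multiplicity, given by lists of three, three and four eigenvalues with their multiplicities. No computation tree decides whether there exist three Hermitian matrices with these spectra and with sum zero. In particular, Horn's problem with multiplicities has no strongly polynomial algorithm.
\end{coro}

\begin{proof}
Let $Q$ be the star with three arms of two, two and three vertices, all oriented towards the central vertex $o$. It is wild. We show that a tree as in the statement would give one which solves $Q$.

Let $(\beta,\sigma)$ be an input. Decomposing along each arm, a general representation of dimension $\beta$ splits as $M'\oplus M''$, where all the maps of $M'$ are injective and $M''$ vanishes at $o$. The dimension $\beta'(s)$ of $M'$ at $s$ is the minimum of $\beta$ along the path from $s$ to $o$. We have
$$
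\Sigma(Q,\beta)=\Sigma(Q,\beta')\cap\Sigma(Q,\beta-\beta').
$$
The vector $\beta-\beta'$ is supported on a union of Dynkin quivers, so Proposition~\ref{prop:tame} deals with the second cone.

For the first cone, delete the vertices where $\beta'$ vanishes, and merge adjacent vertices of equal dimension, adding their weights. We are left with three partial flags in $\CC^{\beta(o)}$. The simple representation at any remaining vertex $s\neq o$ is a quotient of $M'$, so we answer ``no'' if some such $\sigma(s)$ is negative. Otherwise, by the Kempf--Ness correspondence for weighted flags \cite{Kly}, a semistable triple of flags exists if and only if there are flags $(V_s)$ of these dimensions such that
$$
\sigma(o)\,{\rm Id}+\sum_{s\neq o}\sigma(s)\,{\rm pr}_{V_s}=0,
$$
where ${\rm pr}_{V_s}$ is the orthogonal projection. Group the terms by arms, and add the scalar term to the first group. This is Horn's problem for three spectra with at most three, three and four distinct eigenvalues, all computed from $(\beta,\sigma)$ by a bounded number of operations. We obtain a tree which solves $Q$, contradicting Theorem~\ref{th:main}.
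\end{proof}

\end{document}
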